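\documentclass{article}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\TS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\E}{\mathbf E}

\begin{document}

\title{Nearly optimal bounds for $\ell_p$ sensitivity sampling\\ via reweighted $\ell_2$ augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many weighted rows of an $n\times d$ matrix with total $\ell_p$ sensitivity $\TS$ are needed to preserve $\|Ax\|_p^p$ up to a factor $1\pm\eps$. \citet{MO24} stated that for $p\in[1,2]$ it suffices to sample $\tilde O(\eps^{-2}d)$ rows by the sum of their $\ell_p$ and $\ell_2$ sensitivities, and left $p>2$ open. We show that this rule fails for every $p<2$, and we repair it by computing the $\ell_2$ scores after reweighting. The repaired rule works for all $p\ge1$. For $p>2$ it needs $O(\eps^{-2}(d\,\TS^{1-2/p}+\TS\log(d/\eps)))$ samples. This improves polynomially on the bounds of \citet{WY23}, and the coefficient $d\,\TS^{1-2/p}$ is optimal. The result extends to the $p$-ReLU loss at a cost linear in its complexity parameter $\mu$.

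We then ask whether a better choice of rows can avoid the logarithm, as is now known for $p\le2$ and for the worst-case bound $O(d^{p/2})$. It cannot: for every $p>2$ there are matrices for which \emph{every} admissible weighted subset has $\Omega(\eps^{-2}\TS(\log d)^{1-o(1)})$ rows. Together with a recent upper bound of \citet{DKM26}, this shows that over a wide range of parameters, independent sampling is optimal among all row selections up to a factor $(\log d)^{o(1)}$. It also shows that the Kadison--Singer partition theorem has no analogue for $\ell_p$ sensitivities when $p>2$.
\end{abstract}

\section{Introduction}

A tall data matrix $A\in\R^{n\times d}$ can often be replaced by a few of its rows $a_i$, suitably weighted. Sensitivity sampling \citep{LS10,FL11} is a general way of choosing them. This paper determines how well it can do for $\ell_p$ losses, and how it compares with the best possible choice of rows.

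\textbf{General setting.}
Given a loss $h\colon\R\to\R_{\ge0}$, we call $w\in\R^n_{\ge0}$ an \emph{$\eps$-coreset} of $A$ if
\begin{equation}\label{eq:coreset}
\forall x\in\R^d\colon\quad \Big|\sum_{i}w_i\,h(a_ix)-\sum_i h(a_ix)\Big|\le\eps\sum_i h(a_ix).
\end{equation}
Its \emph{size} is the number of nonzero weights. Unless we say otherwise, $h(t)=|t|^p$, so that a coreset is an $\ell_p$ subspace embedding. We also treat the $p$-ReLU loss $h(t)=t_+^p$, where $t_+=\max\{t,0\}$. The exponent $p$ is fixed, and implied constants may depend on it.

\textbf{Importance subsampling.}
To \emph{sample $m$ rows from a distribution $\nu$} means to draw $i_1,\dots,i_m$ independently from $\nu$ and to set $w_i=|\{j: i_j=i\}|/(m\nu_i)$. The natural choice of $\nu$ comes from the following scores.

\begin{definition}[$\ell_p$ sensitivities]
The $i$-th $\ell_p$ sensitivity of $A$ is $l_i^{(p)}=\sup_{Ax\ne0}|a_ix|^p/\|Ax\|_p^p$. The total sensitivity is $\TS=\sum_i l_i^{(p)}$.
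\end{definition}

If $A$ has rank $d$, then $\TS\le d$ for $p\le2$, and $d/2\le\TS\le d^{p/2}$ for $p\ge2$ \citep[see][]{WY23}.

\textbf{Subspace embeddings for $\ell_p$.}
For $p>2$, coresets of size $\Omega(d^{p/2})$ are needed in the worst case. The point of sensitivity sampling is to do better when $\TS\ll d^{p/2}$. \citet{WY23} and \citet{MO24} asked whether $\tilde O(\eps^{-2}(\TS+d))$ samples suffice. \citet{DKM26} recently proved, in the language of sampling discretization, that
\begin{equation}\label{eq:dkm}
O\big(\TS(\eps^{-p}+\eps^{-2}\log d)\big)
\end{equation}
samples suffice for $p>2$, and that $\eps^{-p}$ cannot be avoided. Their logarithm is necessary for \emph{independent sampling}, by the coupon collector phenomenon. Other selection methods are known to remove such logarithms: size $O(d/\eps^2)$ is possible for $p\in[1,2]$ \citep{BSS12,RR26,SZ26}, and size $O_\eps(d^{p/2})$ for $p>2$ \citep{DK26b}. Two questions remain.

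\begin{question}\label{q:main}
\textit{Let $p>2$. What is the best bound in terms of $d$ and $\TS$ that depends quadratically on $1/\eps$? And does every matrix have an $\eps$-coreset of size $O_\eps(\TS)$?}
\end{question}

\subsection{Our contribution}

We begin with the range $p<2$. The main theorem of \citet{MO24} asserts that one obtains a coreset by keeping each row independently with probability
\begin{equation}\label{eq:old}
p_i=\min\big\{1,\ \alpha\big(l_i^{(p)}+l_i^{(2)}+1/n\big)\big\}
\end{equation}
and weight $1/p_i$, where $\alpha$ is $\eps^{-2}$ times a polylogarithmic factor. This assertion is incorrect.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:counter}]\label{thm:counter-inf}
For every $p\in[1,2)$ there are matrices on which the rule \eqref{eq:old} fails with probability at least $9/10$, unless $\alpha=\Omega(d^{1-p/2})$.
\end{theorem}

Oversampling by $\tilde O(\eps^{-2}d^{1-p/2})$ already suffices without the $\ell_2$ scores \citep{CD21}, so adding them gains no power of $d$. The idea can be saved by using the $\ell_2$ scores of the \emph{reweighted} matrix.

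\begin{definition}[Reweighted $\ell_2$ augmentation]\label{def:aug}
For a positive probability vector $\nu$, let $\tau_i(\nu)$ be the $i$-th $\ell_2$ sensitivity of the matrix with rows $\nu_i^{1/2-1/p}a_i$. We call $\nu$ \emph{augmented} if for all $i$,
\[
\nu_i\ge\frac{l_i^{(p)}}{2\TS}\qquad\text{and}\qquad \nu_i\ge\frac{\tau_i(\nu)}{2d}.
\]
\end{definition}

Such a distribution always exists (Lemma~\ref{lem:aug}). For $h(t)=t_+^p$ let $\mu=\sup_{Ax\neq0}\|Ax\|_p^p/\sum_i(a_ix)_+^p$, the parameter of \citet{MSSW18}. For $h(t)=|t|^p$ let $\mu=1$.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:upper}]\label{thm:upper-inf}
For both losses, sampling $m$ rows from an augmented distribution gives an $\eps$-coreset with probability $1-\delta$, where
\[
m=O\Big(\frac{\mu d}{\eps^2}\log\frac{d\mu}{\eps\delta}\Big)\ \text{ if }p\in[1,2],\qquad
m=O\Big(\frac{\mu}{\eps^2}\Big(d\,\TS^{1-2/p}+\TS\log\frac{d\mu}{\eps\delta}\Big)\Big)\ \text{ if }p>2 .
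\]
\end{theorem}

Thus the bound claimed by \citet{MO24} holds for the corrected rule, with one logarithm in place of three, and it extends to all $p$. Our last theorem applies to every coreset, however it is constructed.

\begin{theorem}[Informal restatement of Theorem~\ref{thm:lower}]\label{thm:lower-inf}
Let $p>2$ and $d\le s\le d^{p/2}$. Suppose that $\kappa=d/s^{2/p}$ is sufficiently large and that $\kappa^{-1/(p-2)}\le\eps\le1/160$. There is a matrix with $O(d)$ columns and total sensitivity $O(s)$ all of whose $\eps$-coresets have size
\[
\Omega\Big(s\,\eps^{-p}+s\,\eps^{-2}\,\log\kappa\cdot e^{-O(\sqrt{\log\log\kappa})}\Big).
\]
\end{theorem}

These theorems answer both parts of Question~\ref{q:main}. At $\eps=\kappa^{-1/(p-2)}$ the first term equals $\eps^{-2}d\,s^{1-2/p}$, so the coefficient $d\,\TS^{1-2/p}$ in Theorem~\ref{thm:upper-inf} is optimal. The second term shows that coresets of size $O_\eps(\TS)$ do not exist in general. If $s\le d^{p/2-\Omega(1)}$, then $\log\kappa=\Theta(\log d)$, and our lower bound matches \eqref{eq:dkm} up to a factor $(\log d)^{o(1)}$ over the whole stated range of $\eps$. We do not close this last factor.

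For $p=2$, the rows of a matrix with small sensitivities can be split into two halves that both approximate it. This is the Kadison--Singer theorem of \citet{MSS15}. Our construction shows that the statement fails for $p>2$.

\begin{corollary}\label{cor:ks}
For every $p>2$ and $\sigma>0$ there is a matrix whose $\ell_p$ sensitivities are all at most $\sigma$, and which has no two $(1/160)$-coresets with disjoint supports.
\end{corollary}

\subsection{Comparison to related work}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Size for $p>2$ & Applies to & Reference\\
\midrule
$\tilde O(\eps^{-2}\TS^{2-2/p})$ & sensitivity sampling & \citet{WY23}\\
$\tilde O(\eps^{-2}d^{2/p}\TS^{2-4/p})$ & recursive sampling & \citet{WY23}\\
$O(\eps^{-2}d^{p/2}\log(d/\eps))$ & Lewis weight sampling & \citet{Kos21}\\
$O(\TS(\eps^{-p}+\eps^{-2}\log d))$ & sensitivity sampling & \citet{DKM26}\\
$O(\eps^{-2}(d\,\TS^{1-2/p}+\TS\log(d/\eps)))$ & augmented sampling & Theorem~\ref{thm:upper-inf}\\
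\midrule
$\Omega(\eps^{-p}\TS)$, for $\TS=\Theta(d)$ & all coresets & \citet{DKM26}\\
$\Omega(\TS(\eps^{-p}+\eps^{-2}(\log d)^{1-o(1)}))$ & all coresets & Theorem~\ref{thm:lower-inf}\\
\bottomrule
\end{tabular}
\caption{Bounds for $\ell_p$ subspace embeddings. The lower bounds hold in the ranges given in the text.}
\end{table}

\citet{WY23} were the first to combine sensitivities with leverage scores for $p>2$. Theorem~\ref{thm:upper-inf} improves their recursive bound by a factor $(\TS/d)^{1-2/p}$ and samples only once. For example, if $p=4$ and $\TS=d^{3/2}$, then the earlier coefficients of $\eps^{-2}$ are at least $d^2$, and ours is $d^{7/4}$.

Near-linear dependence on $\TS$ at fixed $\eps$ goes back to \citet{Kos21}. The bound \eqref{eq:dkm} also applies to augmented distributions. Ours is the better of the two once $\eps^{2-p}$ exceeds $d/\TS^{2/p}$ and the logarithmic term. The term $\eps^{-p}$ in Theorem~\ref{thm:lower-inf} is an example of \citet{DKM26}, which we only extend to larger $\TS$. The logarithmic term is the new part.

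For $p\le2$, the second condition of Definition~\ref{def:aug} is a one-sided form of the equation defining Lewis weights \citep{Lew78,CP15}. For $h(t)=|t|^p$ and $p<2$, a bound with a single logarithm is due to \citet{DK26a}, and we claim no novelty in that case. For the ReLU loss with $p=1$, \citet{MMR21} obtained $\tilde O(\eps^{-2}\mu^2d)$. Linear dependence on $\mu$ was proposed by \citet{MO24} as part of the theorem discussed above.

Finally, \citet{DK26b} prove a partition theorem for $p>2$ when the rows are small in a \emph{Euclidean} norm. Corollary~\ref{cor:ks} shows that small $\ell_p$ sensitivities cannot replace this hypothesis.

\section{New sensitivity subsampling bounds}

Replacing a row $a$ by $M$ copies of $M^{-1/p}a$ does not change $\|Ax\|_p$. It does multiply the contribution of that row to $\|Ax\|_2^2$ by $M^{1-2/p}$. For $p<2$ one can therefore hide any set of rows from the $\ell_2$ scores, and this is how we prove Theorem~\ref{thm:counter-inf}. As far as we can see, the proof of \citet{MO24} breaks in its covering estimate, which passes from $\max_i w_i^{1/p}|y_i|$ to $\max_i w_i^{1/2}|y_i|$. Definition~\ref{def:aug} avoids the problem: if $\nu_i$ is divided equally among the copies, both conditions are unchanged.

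\subsection{Outline of the analysis}

Complete proofs are in the appendix.

\subsubsection{Bounding by a Rademacher process}
After symmetrization we must bound $\sup_x|\sum_j\xi_j\,y_j(x)_+^p|$, where the $y_j$ are the scaled sampled rows and the $\xi_j$ are random signs. We cut $t_+^p$ into dyadic layers, following \citet{BLM89} and \citet{DK26b}. For each layer we partition the queries into cells that are small in $\ell_\infty$. A cell tells us which coordinates can contribute to the layer, and the contraction principle controls the process inside it.

\subsubsection{Bounds on covering numbers}
The cells come from a mistake-bound procedure. Covering by mistake bounds is a known technique \citep{Zha02}, and a Euclidean version is used by \citet{DK26b}. For $p\ge2$, all layers draw on one potential, so their costs add up to only $\TS\log m$. The $\ell_2$ scores enter through the contraction step and give the term $d\,\TS^{1-2/p}$.

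\subsubsection{Outline of the lower bound}
The construction has three parts.

\emph{Small sensitivities.} Let the \emph{faces} of a point $t\in[N]^r$ be obtained by erasing certain sets of $R$ coordinates. We show that the incidence matrix of points and faces factors through $L_p$ at a cost $e^{O(R)}$, regardless of $N$ and $r$. This rests on the classical fact that orthogonality in $L_p$ is not symmetric for $p\ne2$ \citep{Jam47}. Each point has $(r/R)^R$ faces, which is far more than this cost, so the rows representing the faces have small sensitivity.

\emph{No sparse reweighting.} We keep a random half of the faces. Any reweighting that preserves the number of kept faces of each point must use most of them. The proof replaces the random set by fresh coins, one type of face at a time, in the spirit of dense model arguments \citep{GT08,RTTV08}.

\emph{Sharing the ambient space.} The factorization needs auxiliary rows of large total sensitivity. For $p>2$, about $J^{p/2}$ copies of the faces can share $J$ copies of the auxiliary rows, which makes the latter negligible. This step adapts the tensoring argument of \citet{SZ26}.

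The first part breaks down at $p=2$ and the third for $p\le2$, in line with the known linear-size coresets there.

\section{Conclusion and open directions}

Augmentation by $\ell_2$ scores works for every $p$, provided that the scores are computed after reweighting. For $p>2$ it achieves the optimal coefficient of $\eps^{-2}$. In that range, the logarithmic overhead of sampling is nearly unavoidable for any choice of rows.

Three gaps remain. The first is the factor $e^{O(\sqrt{\log\log d})}$ between Theorem~\ref{thm:lower-inf} and \eqref{eq:dkm}. The second is the range $\TS=d^{p/2-o(1)}$, where the logarithm must eventually disappear by \citet{DK26b}. The third is the range $\eps<\kappa^{-1/(p-2)}$, where we have no matching lower bound and where the answer can depend on whether $p$ is an even integer \citep{SZ26}.

\begin{thebibliography}{99}
\bibitem[Batson et al.(2012)]{BSS12} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41(6), 2012.
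\bibitem[Boucheron et al.(2013)]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Bourgain et al.(1989)]{BLM89} J.~Bourgain, J.~Lindenstrauss, and V.~Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.}, 162, 1989.
\bibitem[Chen and Derezi\'nski(2021)]{CD21} X.~Chen and M.~Derezi\'nski. Query complexity of least absolute deviation regression via robust uniform convergence. In \emph{COLT}, 2021.
\bibitem[Cohen and Peng(2015)]{CP15} M.~Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.
\bibitem[Dai and Kosov(2026a)]{DK26a} F.~Dai and E.~Kosov. Empirical approximation of $L_p$ norms for $p\in(0,2)$. arXiv:2611.05930, 2026.
\bibitem[Dai and Kosov(2026b)]{DK26b} F.~Dai and E.~Kosov. Equal-weight sampling discretization of $L_p$ norms for $p>2$. arXiv:2612.13782, 2026.
\bibitem[Dai et al.(2026)]{DKM26} F.~Dai, E.~Kosov, and N.~Murasko. Empirical approximation of $L_p$ norms for $p\in(2,\infty)$. arXiv:2611.08896, 2026.
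\bibitem[Feldman and Langberg(2011)]{FL11} D.~Feldman and M.~Langberg. A unified framework for approximating and clustering data. In \emph{STOC}, 2011.
\bibitem[Green and Tao(2008)]{GT08} B.~Green and T.~Tao. The primes contain arbitrarily long arithmetic progressions. \emph{Ann. of Math.}, 167, 2008.
\bibitem[James(1947)]{Jam47} R.~C. James. Orthogonality and linear functionals in normed linear spaces. \emph{Trans. Amer. Math. Soc.}, 61, 1947.
\bibitem[Kosov(2021)]{Kos21} E.~Kosov. Marcinkiewicz-type discretization of $L^p$-norms under the Nikolskii-type inequality assumption. \emph{J. Math. Anal. Appl.}, 504, 2021.
\bibitem[Langberg and Schulman(2010)]{LS10} M.~Langberg and L.~Schulman. Universal $\eps$-approximators for integrals. In \emph{SODA}, 2010.
\bibitem[Lewis(1978)]{Lew78} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.}, 63, 1978.
\bibitem[Mai et al.(2021)]{MMR21} T.~Mai, C.~Musco, and A.~Rao. Coresets for classification -- simplified and strengthened. In \emph{NeurIPS}, 2021.
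\bibitem[Marcus et al.(2015)]{MSS15} A.~Marcus, D.~Spielman, and N.~Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.}, 182, 2015.
\bibitem[Munteanu and Omlor(2024)]{MO24} A.~Munteanu and S.~Omlor. Optimal bounds for $\ell_p$ sensitivity sampling via $\ell_2$ augmentation. In \emph{ICML}, 2024. We refer to arXiv:2406.00328, June 2024.
\bibitem[Munteanu et al.(2018)]{MSSW18} A.~Munteanu, C.~Schwiegelshohn, C.~Sohler, and D.~Woodruff. On coresets for logistic regression. In \emph{NeurIPS}, 2018.
\bibitem[Reingold et al.(2008)]{RTTV08} O.~Reingold, L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Dense subsets of pseudorandom sets. In \emph{FOCS}, 2008.
\bibitem[Reis and Rothvoss(2026)]{RR26} V.~Reis and T.~Rothvoss. Linear-size $\ell_1$ sparsifiers. arXiv:2606.28147, 2026.
\bibitem[Song and Zhang(2026)]{SZ26} Z.~Song and L.~Zhang. Optimal $\ell_p$ row sparsification. arXiv:2611.40559, 2026.
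\bibitem[Tropp(2012)]{Tro12} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
\bibitem[Woodruff and Yasuda(2023)]{WY23} D.~Woodruff and T.~Yasuda. Sharper bounds for $\ell_p$ sensitivity sampling. In \emph{ICML}, 2023.
\bibitem[Zhang(2002)]{Zha02} T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{J. Mach. Learn. Res.}, 2, 2002.
\end{thebibliography}

\appendix

\section{Setting}

Logarithms are natural unless a base is shown. Constants $c_p,C_p>0$ depend only on $p$ and may change between occurrences. We write $a\lesssim b$ for $a\le C_pb$. The $\xi_j$ are independent uniform signs.

For the upper bound we assume that $A$ has rank $d$ and no zero rows, and that $\mu<\infty$. We put
\[
F(x)=\|Ax\|_p^p,\qquad f_+(x)=\sum_i(a_ix)_+^p,\qquad \TS_*=\max\{\TS,d\}.
\]
Thus $\TS_*=d$ for $p\le2$, and $\TS_*\le\min\{2\TS,d^{p/2}\}$ for $p\geq2$.

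\section{Lower bound against \texorpdfstring{$\ell_2$}{L2} augmentation without reweighting}

\begin{theorem}\label{thm:counter}
Let $p\in[1,2)$. For every $d$ there is a matrix with $d$ columns and $d^{O_p(1)}$ rows with the following property. If $1\le\alpha\le d^{1-p/2}/40$, then with probability at least $9/10$, the rule \eqref{eq:old} does not produce an $\eps$-coreset for any $\eps<3/4$.
\end{theorem}

\begin{proof}
Let $\eta=(16d)^{-1/p}$. Take a list $u_1,\dots,u_M\in\{\pm1\}^d$ such that the coordinates of a uniformly chosen $u_i$ are $4$-wise independent uniform signs. Such lists of polynomial length exist. By repeating the list we can ensure $M^{1-2/p}\le\eta^2/d$. Let $B$ have rows $M^{-1/p}u_i$, and let $A$ be $B$ stacked on $\eta I_d$.

For a Euclidean unit vector $x$, the variable $X=u_ix$ has $\E X^2=1$ and $\E X^4\le3$. H\"older's inequality gives
\[
\|Ax\|_p^p\ge\E|X|^p\ge3^{-(2-p)/2}\ge1/2 .
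\]
Since $|u_ix|\le\sqrt d$, the $\ell_p$ sensitivities of the rows of $B$ sum to at most $2d^{p/2}$.

Next, $A^\top A=(M^{1-2/p}+\eta^2)I_d$. Hence the $\ell_2$ sensitivities of the rows of $B$ sum to at most $dM^{1-2/p}/\eta^2\le1$. Each row of $\eta I_d$ has $\ell_2$ sensitivity at least $1/2$, and so receives weight at most $2$.

The expected number of sampled rows of $B$ is at most $\alpha(2d^{p/2}+2)\le d/10$. With probability at least $9/10$, fewer than $d$ are sampled, and some unit vector $x$ is orthogonal to all of them. Its sampled loss is at most $2\eta^p\|x\|_p^p\le2\eta^pd=1/8$, while its true loss is at least $1/2$.
\end{proof}

\section{Preliminaries}

\subsection{Probabilistic tools}

Besides symmetrization and the inequalities of Hoeffding and Khintchine, we use the following facts. The first three are in \citet[Chapters 6, 11 and 12]{BLM13}, and the last is in \citet{Tro12}.

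\begin{itemize}
\item \emph{Contraction.} If $\psi$ is $L$-Lipschitz and $T\subset\R^U$ is bounded, then $\E\sup_{t\in T}\sum_j\xi_j\psi(t_j)\le L\E\sup_{t\in T}\sum_j\xi_jt_j$.
\item \emph{Bounded differences.} If flipping one of $k$ independent signs changes $Z$ by at most $2b$, then $\Pr[Z>\E Z+b\sqrt{2ku}]\le e^{-u}$.
\item \emph{Talagrand's inequality.} Let $X_1,\dots,X_m$ be i.i.d.\ random continuous functions from a compact set $K$ to $[0,b]$, with $\sum_j\E X_j(x)\le1$ for all $x$. Then $Z=\sup_K|\sum_j(X_j-\E X_j)|$ is at most $2\E Z+C(\sqrt{bu}+bu)$ with probability at least $1-e^{-u}$, for an absolute constant $C$.
\item \emph{Matrix Chernoff.} Consider independent positive semidefinite $d\times d$ matrices of norm at most $b$ whose expectations sum to $I_d$. Their sum is at least $I_d/2$ with probability at least $1-de^{-1/(8b)}$.
\end{itemize}

\subsection{Augmented distributions}

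The following is a constrained version of the extremal argument of \citet{Lew78}.

\begin{lemma}\label{lem:aug}
For every $p\ge1$ there is an augmented distribution.
\end{lemma}

\begin{proof}
For $p=2$ take $\nu_i=l_i^{(2)}/d$. Otherwise maximize
\[
(1-2/p)^{-1}\log\det\sum_i\nu_i^{1-2/p}a_i^\top a_i
\]
over the compact set of probability vectors with $\nu_i\ge l_i^{(p)}/(2\TS)$ for all $i$. The $i$-th partial derivative is $\tau_i(\nu)/\nu_i$. Let $\lambda$ be the largest partial derivative at a maximizer.

Every index whose constraint is slack has derivative $\lambda$, since otherwise we could move mass and increase the objective. The remaining indices have total mass at most $1/2$. Hence $\lambda/2\le\sum_i\tau_i(\nu)=d$.
\end{proof}

\section{Analyzing the Rademacher process}

In this section $y_1,\dots,y_m$ are linear forms on $\R^d$, where $m\ge2$, and $y(x)=(y_j(x))_{j\in[m]}$.

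\subsection{Bounds on covering numbers}

Let $q\ge2$ and $\Phi(x)=\|Bx\|_q^q$ for an injective matrix $B$. Suppose that $|y_j(x)|^q\le\sigma\Phi(x)$ for all $j$ and $x$. The \emph{correction procedure} takes a closed convex set $\mathcal C$, a target $x\in\mathcal C$ and a tolerance $t>0$, and repeats the following step.

\begin{quote}
Let $z$ minimize $\Phi$ on $\mathcal C$. If $\|y(x-z)\|_\infty\le t$, stop. Otherwise let $j$ be the first index with $|y_j(x-z)|>t$, and let $\omega$ be the sign of $y_j(x-z)$. Record $(j,\omega)$ and replace $\mathcal C$ by $\{x'\in\mathcal C:\omega\,y_j(x'-z)\ge t\}$.
\end{quote}

The target always remains in $\mathcal C$, so $\Phi(z)\le\Phi(x)$ throughout. The final $\mathcal C$ and $z$ are determined by the initial $\mathcal C$ and the recorded word. There are $(2m)^M$ words of length $M$, and so
\begin{equation}\label{eq:kraft}
\sum_{\text{words}}(4m)^{-\text{length}}=2 .
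\end{equation}

\begin{lemma}\label{lem:greedy}
The procedure stops, and the length $M$ of its word satisfies $Mt^q\le2^{q-1}\sigma\,(\Phi(z_{\rm end})-\Phi(z_{\rm start}))$.
\end{lemma}

\begin{proof}
Let $z,z'$ be consecutive minimizers. Their midpoint is feasible for the problem that $z$ solves. By Clarkson's inequality,
\[
\Phi(z)\le\Phi\Big(\frac{z+z'}2\Big)\le\frac{\Phi(z)+\Phi(z')}2-\Phi\Big(\frac{z'-z}2\Big).
\]
Hence $\Phi(z')-\Phi(z)\ge2^{1-q}\Phi(z'-z)\ge2^{1-q}t^q/\sigma$. Sum over the steps.
\end{proof}

\subsection{Bounding the supremum}

Let $K\subset\R^d$ be compact, and suppose that $\|y(x)\|_\infty\le\Lambda$ and $\sum_jy_j(x)_+^p\le W$ on $K$. Put $\lambda_l=2^{-l}\Lambda$ and $l_*=\lceil\log_2m\rceil$.

\begin{lemma}\label{lem:chain}
Suppose that for each $l\in[l_*]$ the set $K$ is partitioned into countably many cells $Q$, each with a number $c(Q)\ge1$. Write $Q_l(x)$ for the cell of $x$ at level $l$, and assume:
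\begin{enumerate}
\item[(i)] $\sum_Qe^{-c(Q)}\le1$ at each level;
\item[(ii)] $\|y(x-x')\|_\infty\le\lambda_l/2$ whenever $x,x'$ lie in one cell of level $l$;
\item[(iii)] $\E\sup_{x\in Q}\sum_{j\in U}\xi_jy_j(x)\le\lambda_l\sqrt{c(Q)|U|}$ for each cell $Q$ of level $l$ and each $U\subseteq[m]$;
\item[(iv)] $\sum_l\lambda_l^p\,c(Q_l(x))\le\theta$ for all $x\in K$.
\end{enumerate}
Then $\E\sup_{x\in K}|\sum_j\xi_j\,y_j(x)_+^p|\lesssim\sqrt{\theta W}+\Lambda^p$.
\end{lemma}

\begin{proof}
Let $\psi_l(t)=\min\{t_+,2\lambda_l\}^p-\min\{t_+,\lambda_l\}^p$. This function vanishes for $t\le\lambda_l$, is at most $(2\lambda_l)^p$, and is $p(2\lambda_l)^{p-1}$-Lipschitz. For $t\le\Lambda$,
\[
t_+^p=\sum_{l=1}^{l_*}\psi_l(t)+\min\{t_+,\lambda_{l_*}\}^p.
\]
The last term contributes at most $m\lambda_{l_*}^p\le\Lambda^p$ to the supremum.

For a cell $Q$ of level $l$, let $U(Q)$ be the set of indices $j$ such that $y_j(x')>\lambda_l$ for some $x'\in Q$. By (ii), every $x\in Q$ has $y_j(x)>\lambda_l/2$ for all $j\in U(Q)$. Summing a geometric series for each $j$ gives
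\begin{equation}\label{eq:mass}
\sum_l\lambda_l^p\,|U(Q_l(x))|\le2^{p+1}\sum_jy_j(x)_+^p\lesssim W .
\end{equation}

Let $Z_Q=\sup_{x\in Q}|\sum_j\xi_j\psi_l(y_j(x))|$. Only indices in $U(Q)$ contribute to this sum. Subtract its value at one point of $Q$, and bound the positive and negative deviations by contraction and (iii). This gives
\[
\E Z_Q\le(2\lambda_l)^p\sqrt{|U(Q)|}+2p(2\lambda_l)^{p-1}\lambda_l\sqrt{c(Q)|U(Q)|}.
\]
By bounded differences, (i) and a union bound, with probability at least $1-e^{-u}$ all cells of all levels satisfy
\[
Z_Q\lesssim\lambda_l^p\sqrt{|U(Q)|\,(c(Q)+l+u)} .
\]
On this event, Cauchy--Schwarz, \eqref{eq:mass} and (iv) show that for every $x\in K$,
\[
\sum_lZ_{Q_l(x)}\lesssim\sqrt{W(\theta+\Lambda^p(1+u))}.
\]
Since $\Lambda^p\le2^p\theta$ by (iv), integrating over $u$ completes the proof.
\end{proof}

\section{Proof of the sampling theorem}

\begin{theorem}\label{thm:upper}
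Let $p\ge1$ and $\eps,\delta\in(0,1/2)$, and let $h(t)=|t|^p$ or $h(t)=t_+^p$. If
\[
m\ge C_p\,\frac{\mu}{\eps^2}\Big(d\,\TS_*^{1-2/p}+\TS_*\log\frac{d\mu}{\eps\delta}\Big),
\]
then sampling $m$ rows from an augmented distribution $\nu$ yields an $\eps$-coreset with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $K=\{x:F(x)\le1\}$ for the first loss and $K=\{x:f_+(x)\le1\}$ for the second. In both cases $K$ is compact, $f_+\le1$ and $F\le\mu$ on $K$, and $-K\subseteq\mu^{1/p}K$. Put
\[
y_j(x)=\frac{a_{i_j}x}{(m\nu_{i_j})^{1/p}},\qquad Z=\sup_{x\in K}\Big|\sum_jy_j(x)_+^p-f_+(x)\Big|,\qquad W=1+Z.
\]
By homogeneity and the identity $|t|^p=t_+^p+(-t)_+^p$, it suffices to show that $Z\le\eps/2$. On $K$ we have $\sum_jy_j(x)_+^p\le W$. Applying this to $x$ and $-\mu^{-1/p}x$ also gives $\|y(x)\|_p^p\le2\mu W$.

Define the Euclidean norm $|x|_\nu^2=\sum_i\nu_i(a_ix/\nu_i^{1/p})^2$, and let $\sigma=2\TS_*/m$. The two conditions of Definition~\ref{def:aug} imply
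\begin{equation}\label{eq:two}
|y_j(x)|^p\le\sigma F(x),\qquad y_j(x)^2\le2d\,m^{-2/p}\,|x|_\nu^2 .
\end{equation}
We fix the sample and apply Lemma~\ref{lem:chain} with $\Lambda=(\sigma\mu)^{1/p}$. Write
\[
\theta_0=\frac\mu m\big(d\,\TS_*^{1-2/p}+\TS_*\log m\big),
\]
and note that $\Lambda^p\lesssim\theta_0$.

\medskip\noindent\emph{The partitions for $p\ge2$.}
Start from $\mathcal C=\R^d$. Run the correction procedure with $\Phi=F$, target $x\in K$, and tolerances $\lambda_1/4,\lambda_2/4,\dots$ in turn. Each phase continues from the set left by the previous one. Let $M_l$ be the length of the word of phase $l$. The bounds of Lemma~\ref{lem:greedy} telescope, so
\[
\sum_lM_l\lambda_l^p\lesssim\sigma F(x)\le\Lambda^p.
\]
Two targets belong to the same cell of level $l$ if their first $l$ words agree. Set
\[
c(Q)=\sum_{l'\le l}\big(1+M_{l'}\log(4m)\big)+\frac{2d\,(\mu/m)^{2/p}}{\lambda_l^2}.
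\]
Condition (i) follows from \eqref{eq:kraft}. Condition (ii) holds because the targets in a cell share the same $z$. Since $p\ge2$, we have $|x|_\nu\le F(x)^{1/p}\le\mu^{1/p}$ on $K$. The second inequality of \eqref{eq:two} therefore bounds the expectation in (iii) by $\mu^{1/p}(2d\,m^{-2/p}|U|)^{1/2}$, which proves (iii). Finally, exchanging the order of summation gives
\[
\sum_l\lambda_l^p\,c(Q_l(x))\lesssim\Lambda^p\log m+d\,(\mu/m)^{2/p}\sum_l\lambda_l^{p-2}.
\]
The last sum is $\lesssim\Lambda^{p-2}$ if $p>2$, and equals $l_*$ if $p=2$. In both cases (iv) holds with $\theta=C_p\theta_0$.

\medskip\noindent\emph{The partitions for $p<2$.}
Let $\mathcal E$ be the event that $\|y(x)\|_2^2\ge\frac12m^{1-2/p}|x|_\nu^2$ for all $x$. By \eqref{eq:two} and the matrix Chernoff bound, $\mathcal E$ fails with probability at most $de^{-m/(16d)}$. On $\mathcal E$ the map $y$ is injective, and
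\begin{equation}\label{eq:lev}
y_j(x)^2\le\tau\|y(x)\|_2^2,\qquad\text{where }\tau=4d/m .
\end{equation}

We refine the partitions level by level, starting from the single cell $K$ with $c(K)=0$. A cell $P$ of level $l-1$ satisfies $\|y(x-x')\|_\infty\le4\lambda_l$ for $x,x'\in P$. Let $H_l(x)=\sum_j\min\{y_j(x)^2,\lambda_l^2\}$, and let $x_P$ minimize $H_l$ on the closure of $P$. For $x\in P$,
\[
|y_j(x-x_P)|\le4\min\{|y_j(x)|,\lambda_l\}+4\min\{|y_j(x_P)|,\lambda_l\},
\]
and hence $\|y(x-x_P)\|_2^2\le64H_l(x)$. Let
\[
b_l=\big\lceil\tau\|y(x-x_P)\|_2^2/\lambda_l^2\big\rceil .
\]
Run the correction procedure from $\R^d$ with $\Phi=\|y(\cdot)\|_2^2$, target $x-x_P$ and tolerance $\lambda_l/4$. By Lemma~\ref{lem:greedy} and \eqref{eq:lev}, its word has length $M_l\le32b_l$. Subdivide $P$ according to $b_l$ and this word, and set
\[
c(Q)=c(P)+2+b_l+M_l\log(4m).
\]
Conditions (i) and (ii) follow as before. On $Q$ we have $\|y(x-x_P)\|_2\le\lambda_l\sqrt{b_l/\tau}$. Subtracting $x_P$ does not change the expectation in (iii), so \eqref{eq:lev} bounds it by $\lambda_l\sqrt{b_l|U|}$.

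For (iv), we use that $\sum_l\lambda_l^{p-2}\min\{t^2,\lambda_l^2\}\lesssim|t|^p$ when $p<2$. This gives
\[
\sum_l\lambda_l^p\,c(Q_l(x))\lesssim\Big(\Lambda^p+\tau\sum_l\lambda_l^{p-2}H_l(x)\Big)\log m
\lesssim\big(\Lambda^p+\tau\|y(x)\|_p^p\big)\log m\lesssim\theta_0W .
\]

\medskip\noindent\emph{Conclusion.}
Since $\TS_*\le d^{\max\{1,p/2\}}$, the assumption on $m$ makes $\theta_0/\eps^2$ and $\Lambda^p\log(1/\delta)/\eps^2$ as small as we wish, provided that its constant is large enough. In both cases above, Lemma~\ref{lem:chain} bounds the expected Rademacher supremum by $C_p\sqrt{\theta_0}\,W$. If $p<2$ and $\mathcal E$ fails, we bound it by $m\Lambda^p=2d\mu$. Symmetrization now gives
\[
\E Z\le C_p\sqrt{\theta_0}\,(1+\E Z)+4d^2\mu\,e^{-m/(16d)} .
\]
As $Z$ is bounded, it follows that $\E Z\le\eps/8$. Talagrand's inequality with $b=\Lambda^p$ and $u=\log(1/\delta)$ yields $Z\le\eps/2$ with probability at least $1-\delta$.
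\end{proof}

\section{Lower bound against all coresets}

Throughout this section, $p>2$ and $h(t)=|t|^p$.

\subsection{Points and faces}

Let $R\ge1$, $b\ge2$ and $r=bR$, and split $[r]$ into $R$ blocks of size $b$. A \emph{type} is a set $B\subset[r]$ with one element in each block. There are $k=b^R$ types. Let $N\ge3$ be a power of $3$. The \emph{face of type $B$} of a point $t\in[N]^r$ is the pair
\[
t^B=\big(B,(t_c)_{c\notin B}\big).
\]
There are $n_0=N^{r-R}\ge N$ faces of each type.

\begin{lemma}\label{lem:factor}
There is $z=z(p)\in(0,1)$ with the following property. On a uniform probability space $\Omega$ with $(3N)^r$ atoms, there are functions $\varphi_t$ for the points $t$ and $f_e$ for the faces $e$ such that
\[
\|\varphi_t\|_{L_p}=\|f_e\|_{L_{p/(p-1)}}=1,\qquad \E f_e\varphi_t=z^R\,\one[e\text{ is a face of }t].
\]
\end{lemma}

\begin{proof}
Define $\zeta$ on $\mathbb F_3$ by $\zeta(0)=-2^{1/(p-1)}a$ and $\zeta(1)=\zeta(2)=a$. Here $a>0$ is chosen so that $\E|\zeta|^p=1$ under the uniform measure. The function $\zeta^*=|\zeta|^{p-2}\zeta$ has norm $1$ in $L_{p/(p-1)}$, and
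\[
\E\zeta^*\zeta=1,\qquad \E\zeta^*=0,\qquad z:=\E\zeta=\tfrac a3\big(2-2^{1/(p-1)}\big)\in(0,1).
\]
Identify $[N]$ with a vector space over $\mathbb F_3$. On $\Omega_0=[N]\times\mathbb F_3$, the variables $\chi_v(\omega',\omega'')=\langle v,\omega'\rangle+\omega''$, for $v\in[N]$, are uniform and pairwise independent. Therefore $\E\zeta^*(\chi_v)\zeta(\chi_{v'})=\one[v=v']$.

On $\Omega=\Omega_0^r$, for a point $t$ and a face $e=(B,(e_c)_{c\notin B})$, put
\[
\varphi_t(\omega)=\prod_{c\in[r]}\zeta(\chi_{t_c}(\omega_c)),\qquad
f_e(\omega)=\prod_{c\notin B}\zeta^*(\chi_{e_c}(\omega_c)).
\]
Both norms are $1$. In $\E f_e\varphi_t$, each $c\in B$ contributes a factor $z$, and each $c\notin B$ contributes $\one[e_c=t_c]$.
\end{proof}

\subsection{A set of faces with no sparse reweighting}

\begin{lemma}\label{lem:hard}
There is an absolute constant $C_0$ such that the following holds. Let $k\ge32$, $0<\eps\le1/16$ and $\log N\ge C_0(\eps^2k+\log k)$. Then there is a set $\mathcal P$ of at least $k$ faces such that every $w\colon\mathcal P\to\R_{\ge0}$ with
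\begin{equation}\label{eq:faces}
\Big|\sum_{B:\,t^B\in\mathcal P}\big(w(t^B)-1\big)\Big|\le\eps k\qquad\text{for all }t\in[N]^r
\end{equation}
is nonzero on more than $|\mathcal P|/2$ faces.
\end{lemma}

\begin{proof}
Set
\[
\Delta=\eps k+1,\qquad \gamma=\frac{e^{-4-32\eps^2k}}{k(k+1)},\qquad \beta=\frac\gamma{40},\qquad M=\Big\lceil\frac{k^2}{\beta^2}\Big\rceil .
\]
Let $V$ be the set of multiples of $1/k$ in $[-1,2k]$, so that $|V|\le4k^2$. We write $\E_e$ for the average over the faces of the type under consideration.

\medskip\noindent\emph{Step 1: choosing $\mathcal P$.}
Fix a type $B$. For every other type $B'$, choose a coordinate $c(B')\in B'\setminus B$. Let $\mathcal G_B$ be the class of functions
\[
(e,v)\mapsto\one\Big[\big|v+\textstyle\sum_{B'\ne B}Y_{B'}(e)\big|>\Delta\Big],
\]
where $e$ is a face of type $B$, $v\in V$, and each $Y_{B'}$ is a $V$-valued function that does not depend on the coordinate $c(B')$ of $e$. Then $|\mathcal G_B|\le|V|^{kn_0/N}$. For $g$ in the convex hull of $\mathcal G_B$, define
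\[
D_g(e)=\min_{v\in V}\big\{g(e,v)+\gamma\one[v\ne-1]\big\}-g(e,0)\ \in[-1,1].
\]
We claim that some $\{0,1\}$-valued function $\rho$ on the faces satisfies, for every type $B$ and every such $g$,
\begin{equation}\label{eq:pseudo}
\big|\E_e\rho(e)-\tfrac12\big|\le\beta,\qquad \big|\E_e(\rho(e)-\tfrac12)D_g(e)\big|\le2\beta .
\end{equation}

Choose $\rho$ uniformly at random. For a fixed $D$ with values in $[-1,1]$, Hoeffding's inequality gives $|\E_e(\rho-\frac12)D|\le\beta$ except with probability $2e^{-2\beta^2n_0}$. Apply this for every type, to $D=1$ and to every $D_{\hat g}$ where $\hat g$ is an average of $M$ members of $\mathcal G_B$. The total failure probability is at most
\[
4k\exp\big(Mk\log(4k^2)\,n_0/N-2\beta^2n_0\big).
\]
This is less than $1$ once $N$ exceeds a large constant times $k^4\beta^{-4}$, which holds for a suitable $C_0$. Fix a successful $\rho$.

A general $g$ is the mean of a distribution on $\mathcal G_B$. An average $\hat g$ of $M$ independent draws has variance at most $1/(4M)$ at each $(e,v)$. So some such average satisfies
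\[
\E_e\max_v|g(e,v)-\hat g(e,v)|\le\sqrt{|V|/(4M)}\le\beta.
\]
Then $\E_e|D_g-D_{\hat g}|\le2\beta$, and \eqref{eq:pseudo} follows. Let $\mathcal P=\{e:\rho(e)=1\}$. Since $\beta\le1/40$ and $n_0\ge3$, we have $k\le|\mathcal P|\le0.525\,kn_0$.

\medskip\noindent\emph{Step 2: replacing $\rho$ by fresh coins.}
Let $t$ be a uniform point, and let $(\pi_B)_B$ be independent fair bits, independent of $t$. For a set $I$ of types, put $\rho^I_B=\pi_B$ if $B\in I$, and $\rho^I_B=\rho(t^B)$ otherwise. For a map $a$ from the faces to $V$, define
\[
\Psi_I(a)=\Pr\Big[\Big|\sum_B\rho^I_B\,a(t^B)\Big|>\Delta\Big]+\gamma\sum_B\E\big[\rho^I_B\,\one[a(t^B)\ne-1]\big],
\]
and let $\Psi_I^*=\min_a\Psi_I(a)$. We show that
\begin{equation}\label{eq:hybrid}
\Psi_I^*\ge\Psi^*_{I\cup\{B\}}-2\beta\qquad\text{for }B\notin I .
\end{equation}

Let $a$ attain $\Psi_I^*$, and put
\[
g(e,v)=\Pr\Big[\Big|v+\sum_{B'\ne B}\rho^I_{B'}\,a(t^{B'})\Big|>\Delta\ \Big|\ t^B=e\Big].
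\]
Once the coins and $(t_c)_{c\in B}$ are fixed, the summand for $B'$ is a $V$-valued function of $e$ that ignores the coordinate $c(B')$. So $g$ lies in the convex hull of $\mathcal G_B$.

Let $\Gamma$ be the part of the second term of $\Psi_I(a)$ that comes from types other than $B$. By \eqref{eq:pseudo},
\begin{align*}
\Psi_I(a)&=\Gamma+\E_e\Big[g(e,0)+\rho(e)\big(g(e,a(e))+\gamma\one[a(e)\ne-1]-g(e,0)\big)\Big]\\
&\ge\Gamma+\E_e\big[g(e,0)+\rho(e)D_g(e)\big]\\
&\ge\Gamma+\E_e\big[g(e,0)+\tfrac12D_g(e)\big]-2\beta .
\end{align*}
Let $a'$ agree with $a$ on the other types, and let $a'(e)$ attain the minimum in $D_g(e)$ on faces of type $B$. The last line equals $\Psi_{I\cup\{B\}}(a')-2\beta$. This proves \eqref{eq:hybrid}.

\medskip\noindent\emph{Step 3: the case of independent coins.}
Let $I$ contain all types, and fix $a$ and $t$. If $a(t^B)\ne-1$ for more than $3k/4$ types, then the second term of $\Psi_I(a)$, conditioned on $t$, is at least $3\gamma k/8$.

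Otherwise $a(t^B)=-1$ for at least $k'=\lceil k/4\rceil$ types. Condition on all coins except $k'$ of these. The sum is then a constant minus a binomial variable $X\sim\mathrm{Bin}(k',1/2)$. By the symmetry of $X$, its absolute value exceeds $\Delta$ with probability at least $\Pr[X=j]$, where $j=\lfloor k'/2+\Delta\rfloor+1$. Here $j-k'/2\le\eps k+2\le k/8$, so $j\le k'$. The standard entropy bound for binomial coefficients gives
\[
\Pr[X=j]\ge\frac{e^{-4(j-k'/2)^2/k'}}{k'+1}\ge\frac{e^{-16(\eps k+2)^2/k}}{k+1}\ge\gamma k .
\]
Averaging over $t$, we get $\Psi_I^*\ge3\gamma k/8$. Applying \eqref{eq:hybrid} once for each type,
\[
\Psi^*_\emptyset\ge\tfrac38\gamma k-2\beta k=0.325\,\gamma k .
\]

\medskip\noindent\emph{Step 4: conclusion.}
Let $w$ satisfy \eqref{eq:faces}. Then $w\le2k$. For $e\in\mathcal P$, let $a(e)\in V$ be $w(e)-1$ rounded down to a multiple of $1/k$, and put $a(e)=-1$ elsewhere. Rounding changes each sum in \eqref{eq:faces} by at most $1$, so the first term of $\Psi_\emptyset(a)$ is zero. The second term is at most $\gamma|\operatorname{supp}w|/n_0$. Hence $|\operatorname{supp}w|\ge0.325\,kn_0>|\mathcal P|/2$.
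\end{proof}

\subsection{Sharing the auxiliary rows}

\begin{lemma}\label{lem:share}
Let $G$ and $H$ be matrices with $d_0$ columns, where $G$ has $n_G\ge0$ rows. Let $s_H$ be the total sensitivity of the rows of $H$ within the matrix obtained by stacking $G$ and $H$. For every integer $q\ge1$ there are $J\lesssim q^{2/p}$ and a matrix $A$ with $Jd_0$ columns such that:
\begin{enumerate}
\item[(a)] The rows of $A$ form $J$ blocks indexed by the rows of $G$ and $q$ blocks indexed by the rows of $H$.
\item[(b)] Each row of an $H$-block has sensitivity at most that of the corresponding row in the stacked matrix. In particular, $\TS(A)\le Jn_G+qs_H$.
\item[(c)] The weights $w$ that an $\eps$-coreset of $A$ places on any one $H$-block satisfy, for all $x\in\R^{d_0}$,
\[
\Big|\sum_i(w_i-1)|(Hx)_i|^p\Big|\le5\eps\big(\|Gx\|_p^p+\|Hx\|_p^p\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\lceil p(16(q+1))^{2/p}\rceil$, and draw $2(q+1)$ uniform vectors from $\{\pm1\}^J$. By Khintchine's inequality, the quantities $\vartheta_{ab}=|\langle u_a,u_b\rangle/J|^p$ have mean at most $(p/J)^{p/2}$ for $a\ne b$. So for some draw, the average over $a$ of $\sum_{b\ne a}\vartheta_{ab}$ is at most $1/8$. Keeping the better half of the vectors, we obtain $u_0,\dots,u_q$ with $\sum_{b\ne a}\vartheta_{ab}\le1/4$ for every $a$.

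The matrix $A$ maps $\mathbf x=(x^1,\dots,x^J)$ to the blocks
\[
J^{-1/p}Gx^j\quad(j\in[J]),\qquad H\bar x_a\quad(a\in[q]),\qquad\text{where }\bar x_a=\frac1J\sum_ju_{a,j}x^j .
\]
The vector $u_0$ has no block. By convexity, $\|A\mathbf x\|_p^p\ge\|G\bar x_a\|_p^p+\|H\bar x_a\|_p^p$. This proves (b), since each of the $Jn_G$ other rows has sensitivity at most $1$.

For (c), fix $x$ and put $T=\|Gx\|_p^p+\|Hx\|_p^p$. Let $E_a$ be the sum in (c) for the $a$-th $H$-block, let $E_0=0$, and let $E_{\max}=\max_a|E_a|$. For $0\le a\le q$, test the coreset on $x^j=u_{a,j}x$. The true loss is at most $5T/4$. The $G$-blocks contribute an error $E_G$ that does not depend on $a$. Thus
\[
\Big|E_G+E_a+\sum_{b\ne a}\vartheta_{ab}E_b\Big|\le\tfrac54\eps T .
\]
Taking $a=0$ gives $|E_G|\le\frac54\eps T+\frac14E_{\max}$. The other values of $a$ then give $E_{\max}\le\frac52\eps T+\frac12E_{\max}$, which proves (c).
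\end{proof}

\subsection{Proof of the lower bound}

We use one result from the literature.

\begin{proposition}[{\citealp[Example 4.2]{DKM26}}]\label{prop:dkm}
The $n^2\times2n$ matrix that maps $(x,x')$ to $(x_i+x'_j)_{i,j\in[n]}$ has total sensitivity at most $3^{p+1}n$. For $\eps\le1/4$, each of its $\eps$-coresets has size at least $c_p\,n\min\{n,\eps^{-p}\}$.
\end{proposition}

\begin{theorem}\label{thm:lower}
For every $p>2$ there are $c_p,C_p>0$ such that the following holds. Let $d\le s\le d^{p/2}$, suppose that $\kappa=d/s^{2/p}\ge C_p$, and let $\kappa^{-1/(p-2)}\le\eps\le1/160$. There is a matrix with at most $C_pd$ columns and total sensitivity at most $C_ps$, all of whose $\eps$-coresets have size at least
\[
c_p\,s\Big(\eps^{-p}+\eps^{-2}\log\kappa\cdot e^{-C_p\sqrt{\log\log\kappa}}\Big).
\]
\end{theorem}

\begin{proof}
It suffices to construct a matrix for each term separately, and to use the one whose term is larger.

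\medskip\noindent\emph{The first term.}
Let $n=\lceil\eps^{-p}\rceil$. Then $n\le2\kappa^{p/(p-2)}\le2d$, because $s\ge d$. Apply Lemma~\ref{lem:share} with $G$ empty, $H$ from Proposition~\ref{prop:dkm}, and $q=\lceil s/n\rceil\le3s/n$. The number of columns is
\[
2nJ\lesssim n^{1-2/p}s^{2/p}\lesssim\kappa s^{2/p}=d,
\]
and the total sensitivity is $\lesssim qn\lesssim s$. An $\eps$-coreset restricts to a $5\eps$-coreset of $H$ on each of the $q$ blocks. Its size is therefore at least $c_p\,qn\eps^{-p}\ge c_p\,s\eps^{-p}$.

\medskip\noindent\emph{The second term.}
We may assume that $\eps^{2-p}\le\log\kappa$, since otherwise the first term is the larger. Then $Q=\eps^{-2}\log\kappa$ satisfies $\log Q\lesssim\log\log\kappa$. Choose
\[
R=\big\lceil\sqrt{\log Q}\,\big\rceil,\qquad b=\big\lfloor Q^{1/(R+2)}\big\rfloor,\qquad r=bR,\qquad k=b^R,\qquad L=kz^{pR},
\]
with $z$ from Lemma~\ref{lem:factor}. Then $\log b=\sqrt{\log Q}-O(1)$ and $k\ge2^{-R}Q^{R/(R+2)}$. For large $\kappa$ we get $k\ge32$ and
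\begin{equation}\label{eq:L}
k\ge L\ge Q\,e^{-C_p\sqrt{\log Q}}\ge1 .
\end{equation}

Let $N$ be the least power of $3$ for which Lemma~\ref{lem:hard} applies with accuracy $10\eps$, and let $\mathcal P$ be the resulting set of faces. Put $d_0=(3N)^r$. As $\kappa\to\infty$, we have $rk\le RQ/b=o(Q)$ and $r\log k\le\exp(C_p\sqrt{\log\log\kappa})$, uniformly in $\eps$. Therefore
\[
\log d_0=O(\eps^2rk+r\log k)=o(\log\kappa).
\]
In particular, for large $\kappa$,
\[
L\le k\le|\mathcal P|\le kN^{r-R}\le d_0\le\kappa.
\]

Identify $\R^{d_0}$ with the functions on the space $\Omega$ of Lemma~\ref{lem:factor}. Let $G=(L/d_0)^{1/p}I_{d_0}$, so that $\|Gx\|_p^p=L\E|x|^p$. Let $H$ have one row $x\mapsto\E f_ex$ for each $e\in\mathcal P$. By H\"older's inequality, each row of $H$ has sensitivity at most $1/L$ in the stacked matrix.

Apply Lemma~\ref{lem:share} with $q=\lceil sL/|\mathcal P|\rceil\le2s$. The matrix $A$ has $Jd_0\lesssim s^{2/p}\kappa=d$ columns, and
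\[
\TS(A)\le Jd_0+q|\mathcal P|/L\lesssim d+s+|\mathcal P|\lesssim s .
\]

For a point $t$, take $x=z^{-R}\varphi_t$. Then $(Hx)_e=\one[e\text{ is a face of }t]$, so $\|Hx\|_p^p\le k$. Also $\|Gx\|_p^p=Lz^{-pR}=k$. By Lemma~\ref{lem:share}(c), the weights of an $\eps$-coreset on each $H$-block satisfy \eqref{eq:faces} with accuracy $10\eps$. By Lemma~\ref{lem:hard}, the coreset contains more than half of the rows of every $H$-block. Its size thus exceeds $q|\mathcal P|/2\ge sL/2$, and \eqref{eq:L} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ks}]
Use the second construction above with $\eps=1/160$, $s=d$, and $d$ so large that $L\ge1/\sigma$. The rows of the $H$-blocks have sensitivity at most $\sigma$. Replace every other row $a$ by $M\ge1/\sigma$ copies of $M^{-1/p}a$. The loss is unchanged, and now all sensitivities are at most $\sigma$.

Averaging the weights of the copies turns a coreset of the new matrix into a coreset of the old one. So every $(1/160)$-coreset contains more than half of the rows of each $H$-block, and any two of them intersect.
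\end{proof}

\end{document}
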